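\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathscr F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\z}{\mathfrak z}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}[lema]{Corollary}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}
\newtheorem{defi}[lema]{Definition}
\newtheorem{exe}[lema]{Example}

\begin{document}

\title[Bondal's conjecture in arbitrary corank]{Bondal's conjecture for Poisson structures of Kupka type in arbitrary corank}
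\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal's conjecture predicts that, on a Fano manifold $X$, the locus where a Poisson structure has rank at most $2k<\dim X$ has dimension at least $2k+1$. We prove it for all $k$, in every dimension and every corank, when the first degeneracy scheme has the least possible dimension and is generically reduced. The symplectic leaves may be transcendental, and no transverse invariant measure is required. As an application, we obtain the conjecture for Poisson structures of maximal rank on odd-dimensional Fano manifolds whose singularities are nondegenerate in codimension at most two, and on every irreducible component of the space of Poisson structures containing one of them.
\end{abstract}

\maketitle

\section{Introduction}

A. Bondal in \cite{Bondal} proposed that Poisson structures on Fano manifolds degenerate much more than arbitrary bivector fields do. Let $(X,\sigma)$ be a Poisson Fano manifold of dimension $n$. Denote by $D_{2k}$ the zero scheme of $\sigma^{k+1}$, whose points are those where $\sigma$ has rank at most $2k$. His conjecture is that
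$$
\dim D_{2k}\geq 2k+1\qquad\text{whenever } 0\leq 2k<n .
$$
Throughout, $2m>0$ is the generic rank of $\sigma$ and $q=n-2m$ is its \emph{corank}.

A. Polishchuk in \cite{P} used Bott's vanishing theorem to obtain the inequality for the first degeneracy locus $D_{2m-2}$; see also Beauville \cite{Beauville}. M. Gualtieri and B. Pym \cite{GP} proved it for $D_{n-4}$ when $n$ is even. Recently, S. Druel, J. V. Pereira, B. Pym and F. Touzet \cite{DPPT} proved it for $D_{n-5}$ when $n$ is odd, which completes the case $n\leq 5$. Further evidence is given in \cite{Aza}. There are two difficulties in going deeper. Bott's theorem does not apply on a stratum where the modular vector field is transverse to the leaves, and such a stratum is not known to carry the invariant positive currents used in \cite{DPPT}.

In this work we show that a condition on the first degeneracy locus, at its general points only, controls all the others.

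\begin{teo}\label{teoA}
Let $\sigma$ be a Poisson structure of generic rank $2m$ on a Fano manifold $X$. Suppose that the scheme $D_{2m-2}$ has dimension at most $2m-1$ and is generically reduced along its components of dimension $2m-1$. Then Bondal's conjecture holds for $(X,\sigma)$, for all $k$.
\end{teo}

By Polishchuk's theorem, $2m-1$ is the least possible dimension. For $q=0$ the hypothesis says that $\sigma$ is log symplectic. Our main concern is the case $q>0$, where there is no global symplectic form and the general leaf need not be algebraic.

Theorem \ref{teoA} follows from a stronger statement, for the wider class of Poisson structures of \emph{Kupka type} (Definition \ref{def-kupka}). We call a subvariety \emph{invariant} if every germ of holomorphic Poisson vector field is tangent to it. For instance, the irreducible components of the $D_{2j}$ are invariant.

\begin{teo}\label{teoB}
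Let $\sigma$ be a Poisson structure of Kupka type on a Fano manifold $X$, and let $k\geq 0$. If $V\subset X$ is an irreducible invariant subvariety not contained in $D_{2k}$, then $\dim (V\cap D_{2k})\geq 2k+1$.
\end{teo}

As an application, we treat Poisson structures of corank one. Here $\sigma^m$ is a twisted $1$-form defining a codimension one foliation.

\begin{cor}\label{corC}
Let $X$ be a Fano manifold of dimension $2m+1$ and $\sigma$ a Poisson structure on $X$. Suppose that the zero scheme of $\sigma^m$ has codimension at least two and is generically reduced in codimension two. Then Bondal's conjecture holds for $\sigma$, and for every member of every irreducible component of the variety of Poisson structures on $X$ that contains $\sigma$.
\end{cor}

We do not prove the conjecture for arbitrary Poisson structures; see Remark \ref{rem-final}.

Let us describe the proof. A counterexample yields a stratum along which $\sigma$ is formally homogeneous and which contains large complete subvarieties. We construct a $2$-cocycle on the Lie algebra of formal Poisson vector fields at a point of this stratum. It gives holomorphic $1$-forms with $\theta_1\wedge\dots\wedge\theta_t\wedge c_1(X)=0$ in cohomology, which contradicts the hard Lefschetz theorem. The cocycle is a weighted sum of Kostant--Souriau cocycles, one for each Kupka branch of $D_{2m-2}$ through the point. Each weight is a Baum--Bott residue \cite{BB} times an equivariant multiplicity. This choice of weights is what makes the $\theta_j$ descend to the stratum.

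The unimodular case of the argument is due to Polishchuk and Gualtieri--Pym. A closed $1$-form dual to the modular vector field is used in \cite{DPPT}, on strata whose leaves have codimension one. We also use characteristic forms of Lie algebras of formal vector fields \cite{BR}, and the Koszul complex of a vector field in the manner of Carrell and Lieberman \cite{CL}.

\section{Poisson structures of Kupka type}

We write $H_f=\sigma^{\#}(df)=\{f,\cdot\}$. Given a local volume form $\mu$, the \emph{modular vector field} \cite{W} is defined by $v(f)=\dv_\mu H_f$. It is a Poisson vector field with $\dv_\mu v=0$. Replacing $\mu$ by $g\mu$ replaces $v$ by $v-H_{\log g}$. The divergence of $\sigma^{j+1}$ is a nonzero constant times $v\wedge\sigma^j$, see \cite{GP}. In particular,
\begin{equation}\label{eq-tangent}
v\wedge\sigma^m=0 .
\end{equation}

\begin{defi}
A point $x$ is \emph{unimodular} if $v(x)\in\sigma^{\#}(T_x^*X)$. The modular vector fields define a global section of $TX/\sigma^{\#}(\Omega^1_X)$. We denote by $J\subset \O_X$ its annihilator and by $W$ its support.
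\end{defi}

By (\ref{eq-tangent}) we have $W\subset D_{2m-2}$. Every point that is not unimodular lies in $W$.

\begin{defi}\label{def-kupka}
A point $x\in D_{2m-2}$ is a \emph{nondegenerate Kupka point} if the scheme $D_{2m-2}$ is smooth of codimension $q+1$ at $x$ and $(v\wedge\sigma^{m-1})(x)\neq0$. We say that $\sigma$ is of \emph{Kupka type} if:
\begin{itemize}
\item[(a)] $W$ has codimension at least $q+1$, and the general point of each of its components of codimension $q+1$ is a nondegenerate Kupka point;
\item[(b)] the common zero set of $\sigma^m$ and $v\wedge\sigma^{m-1}$ has codimension at least two.
\end{itemize}
\end{defi}

If $q=1$, the condition $v\wedge\sigma^{m-1}\neq0$ is Kupka's classical condition $d\alpha\neq0$ on the integrable $1$-form $\alpha=\iota_{\sigma^m}\mu$.

\begin{lema}\label{lema-reduced}
A Poisson structure satisfying the hypothesis of Theorem \ref{teoA} is of Kupka type.
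\end{lema}

\begin{proof}
Suppose that $q=0$ and write $\sigma^m=f\mu^{-1}$. Then $v\wedge\sigma^{m-1}$ is a nonzero multiple of $\iota_{df}\mu^{-1}$. Hence every smooth point of the reduced divisor $D_{2m-2}$ is a nondegenerate Kupka point, and (a) and (b) follow.

Suppose that $q\geq1$ and put $c=q+1$. Condition (b) and the bound on the codimension of $W$ are clear. Let $(A,\m)$ be the local ring of $X$ at the generic point of a component of $D_{2m-2}$ of codimension $c$. The coefficients of $\sigma^m$ generate $\m$. We must show that either $v$ lies in the image of $\sigma^{\#}$ over $A$, or $v\wedge\sigma^{m-1}\not\equiv 0 \bmod \m$.

By linear algebra over $A$, the tangent module splits as $T_1\oplus T_2$, with $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is nondegenerate on $T_1$ and $\sigma_2\in\m\wedge^2T_2$. If $\sigma_2$ has generic rank $2j$, then the coefficients of $\sigma^m$ lie in $\m^j$. Therefore $j=1$, the module $T_2$ has rank $c+1$, and the coefficients of $\sigma_2$ generate $\m$. The component $v_2$ of $v$ in $T_2$ satisfies $v_2\wedge\sigma_2=0$, by (\ref{eq-tangent}).

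The linear part of $\sigma_2$ spans a $c$-dimensional space of decomposable bivectors. Projective lines that meet pairwise are concurrent or coplanar. So there are a basis $e_0,\dots,e_c$ of $T_2$ and regular parameters $x_1,\dots,x_c$ of $A$ for which one of the following holds.

\emph{Case 1:} $\sigma_2=e_0\wedge x+\sigma'$, with $x=\sum x_ie_i$ and $\sigma'\in\m\wedge^2\langle e_1,\dots,e_c\rangle$. From $\sigma_2^2=0$ we get $x\wedge\sigma'=0$. The Koszul complex of $x$ shows that $\sigma'=u'\wedge x$; for $c=2$ one uses that $\sigma'$ has coefficients in $\m$. Thus $\sigma_2=u\wedge x$ with $u=e_0+u'$, and the image of $\sigma_2^{\#}$ is $\m u+Ax$. The Koszul complex also gives $v_2=hu+gx$ with $h,g\in A$. If $h\in\m$, then $v$ is in the image of $\sigma^{\#}$. Otherwise $v\wedge\sigma^{m-1}\not\equiv0 \bmod\m$.

\emph{Case 2:} $c=3$ and $\sigma_2=e_0\wedge w+\sigma''$, with $w\in\langle e_1,e_2,e_3\rangle$ and
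$$\sigma''=x_1e_2\wedge e_3+x_2e_3\wedge e_1+x_3e_1\wedge e_2.$$
By the Koszul complex, a vector whose wedge product with $\sigma''$ vanishes lies in the image of $(\sigma'')^{\#}$. This applies to $w$, since $\sigma_2^2=0$. After adding multiples of $e_0$ to $e_1,e_2,e_3$, we may therefore assume that $w=0$. It then applies to $v_2$, so $v$ is in the image of $\sigma^{\#}$.
\end{proof}

\begin{exe}
Consider on $\mathbb P^n$ the structure $\sigma=\sum \lambda_{ij}\,x_i\partial_{x_i}\wedge x_j\partial_{x_j}$, where $(\lambda_{ij})$ is a general skew-symmetric $n\times n$ matrix of rank $2m$. In each standard affine chart, the ideal of $D_{2m-2}$ is generated by the squarefree monomials of degree $2m$. So this scheme is reduced of dimension $2m-1$. Hence the hypothesis of Theorem \ref{teoA} occurs in every rank and corank. For $q>0$ and very general $(\lambda_{ij})$, the general leaf is Zariski dense.
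\end{exe}

\section{Minimal strata}

Invariant subvarieties are the analytic version of the strong Poisson subvarieties of \cite{GP}.

\begin{defi}
Let $B\subset X$ be an invariant closed subset. Let $Y$ be minimal among the irreducible invariant subvarieties not contained in $B$. We call $Y^\circ=Y\setminus B$ a \emph{minimal stratum}.
\end{defi}

A Zariski closed subset of $Y^\circ$ which is stable under the flows of local Poisson vector fields is either empty or equal to $Y^\circ$. Indeed, the components of its closure are invariant. It follows that $Y^\circ$ is smooth, that $\sigma$ has constant rank on it, and that either all or none of its points are unimodular.

Fix $y\in Y^\circ$. Let $\g$ be the Lie algebra of formal Poisson vector fields on $X$ at $y$ that are tangent to $Y$. Let $\h\subset\g$ consist of those vanishing at $y$. For $\xi\in\h$ we put $\tr\xi=(\dv\xi)(y)$, the trace of the linear part. A cochain on $\g$ is \emph{continuous} if it depends only on jets of some finite order. A \emph{character} is a continuous $1$-cocycle with values in $\C$.

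\begin{prop}\label{prop-frames}
The identity component $H$ of the group of formal automorphisms of $(X,Y,\sigma)$ fixing $y$ is an inverse limit of connected linear algebraic groups $H_N$, and its Lie algebra is $\h$. We have $H=L\ltimes U$, with $L$ connected reductive and $U$ pro-unipotent. Moreover, there are a connected finite unramified cover $Y'\to Y^\circ$ and a tower of holomorphic principal $H_N$-bundles $\mathscr P_N\to Y'$ with the following properties.
\begin{itemize}
\item[(a)] The pull-back of $TX$ to $Y'$ is associated with the action of $H$ on $T_yX$.
\item[(b)] Each continuous cochain on $\g$ defines a holomorphic form on $\mathscr P_N$ for large $N$. This correspondence respects products, differentials, the action of $H$ and contractions with elements of $\h$.
\item[(c)] We have $\g/\h=T_yY$. Linearly independent characters vanishing on $\h$ define pointwise independent closed holomorphic $1$-forms on $Y'$.
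\end{itemize}
\end{prop}

\begin{proof}
Let $d=\dim Y$. Let $\mathscr C_N\to Y^\circ$ be the bundle of $N$-jets of local isomorphisms $(\C^n,\C^d,0)\to(X,Y,x)$, for $x\in Y^\circ$. It is an algebraic principal bundle under a linear algebraic group $G_N$. Pulling back the $(N-1)$-jet of $\sigma$ defines an equivariant morphism $j_N$ from $\mathscr C_N$ to a representation of $G_N$.

An orbit of least dimension in the image of $j_N$ is closed in this image. Its preimage lies over a nonempty closed subset of $Y^\circ$ which is stable under Poisson flows. Thus the image of $j_N$ is a single orbit.

Fix an adapted formal coordinate system $p$ at $y$. The fiber of $j_N$ through $p$ is a reduction of $\mathscr C_N$ to a closed subgroup $G'_N\subset G_N$. For fixed $N$, the images in $G_N$ of the groups $G'_M$, $M\geq N$, form a descending chain of closed subgroups, so they stabilize. The images of the reductions stabilize as well. We obtain a tower of principal bundles whose transition maps are surjective submersions. Its limit consists of the adapted formal coordinate systems in which $\sigma$ has the same expression as in $p$.

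For $N\geq1$, the kernels of the maps between successive structure groups are unipotent, hence connected. So the components $\mathscr P_N$ through $p$ are principal bundles, under connected groups $H_N$, over one finite cover $Y'$. A Levi subgroup of $H_1$ lifts successively to all the $H_N$, which gives $L$. Item (a) is clear.

A tangent vector to the bundle of formal coordinate systems is a formal vector field. This defines the canonical form $\vartheta$, which is equivariant, satisfies the Maurer--Cartan equation and reproduces the generators of the structure group \cite{BR}. The expression of $\sigma$ is constant on $\varprojlim\mathscr P_N$, so there $\vartheta$ takes values in $\g$. Every tangent vector to $\mathscr P_N$ lifts to the limit. Evaluating cochains on $\vartheta$ therefore gives (b).

Finally, the constant term of $\vartheta$ induces an isomorphism from each tangent space of $Y'$ onto $T_yY$. A character vanishing on $\h$ defines a closed horizontal form, which descends because the fibers are connected. This gives (c).
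\end{proof}

We denote by $\lf$ and $\uf$ the Lie algebras of $L$ and $U$, and by $\z$ the center of $\lf$. The eigenvalues of the linear part of an element of $\h$ depend only on its class modulo $\uf$.

\section{Residues of formal vector fields}

Let $(R,\m)$ be a ring of formal power series over $\C$, and let $\Omega^j$ be its free modules of continuous differential forms. Fix $c\geq 1$ and a closed subset $S\subset\Spec R$ of codimension at least $c$. We use two consequences of the regularity of $R$. First, $H^i_S(\Omega^j)=0$ for $i<c$. Second, a class in $H^c_S(\Omega^j)$ is determined by its localizations at the primes of height $c$ in $S$.

Let $b$ be a formal vector field vanishing at the origin. Consider the complexes
$$
K_b^{\leq j}=\bigl(\Omega^j\stackrel{\iota_b}{\longrightarrow}\cdots\stackrel{\iota_b}{\longrightarrow}\Omega^1\stackrel{\iota_b}{\longrightarrow}R\bigr),
$$
with $R$ in degree zero. We have $H^0_S(K_b^{\leq c-1})=0$. Hence projection to the leftmost term gives an injection
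$$H^0_S(K_b^{\leq c})\hookrightarrow H^c_S(\Omega^c).$$

\begin{defi}
A class in $H^c_S(\Omega^c)$ is \emph{$b$-admissible} if it lies in the image of this injection. Its \emph{residue} is its image under the linear map
$$
e_b: H^0_S(K_b^{\leq c})\longrightarrow H^0(K_b^{\leq c})=R/\iota_b\Omega^1\longrightarrow R/\m=\C .
$$
\end{defi}

\begin{lema}\label{lema-exact}
For every $\nu\in H^c_S(\Omega^{c+1})$, the class $\iota_b\nu$ is $b$-admissible and $e_b(\iota_b\nu)=0$.
\end{lema}

\begin{proof}
The inclusion $K_b^{\leq c}\subset K_b^{\leq c+1}$ gives an exact sequence
$$H^c_S(\Omega^{c+1})\to H^0_S(K_b^{\leq c})\to H^0_S(K_b^{\leq c+1}).$$
The first map sends $\nu$ to $\pm\iota_b\nu$, and $e_b$ factors through the second.
\end{proof}

Let $P\in S$ be a prime of height $c$. Its \emph{fundamental class} $[P]\in H^c_S(\Omega^c)$ vanishes at the other primes of height $c$. At $P$ it is the class of $dx_1\wedge\dots\wedge dx_c/(x_1\cdots x_c)$, for regular parameters $x_i$ of $R_P$. Its construction is recalled in the next proof.

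\begin{lema}\label{lema-mult}
Let $b$ and $\xi$ be formal vector fields that vanish at the origin and preserve $P$. Then $[P]$ is $b$-admissible. If the eigenvalues of the linear part of $b+\varepsilon\xi$ do not depend on $\varepsilon\in\C$, then $e_{b+\xi}([P])=e_b([P])$.
\end{lema}

\begin{proof}
Let $(F,\phi)$ be the minimal free resolution of $R/P$, with chosen bases. The complex $\End(F)$ is exact outside $S$. So, for every bounded complex $K$, the supertrace induces maps $H^i(\End(F)\otimes K)\to H^i_S(K)$.

The matrix $d\phi$ represents the Atiyah class of $R/P$. The class $\str((d\phi)^c)\in H^c_S(\Omega^c)$ equals $\pm c!\,[P]$, with a sign depending only on $c$ \cite{AL}. Indeed, the Atiyah class does not depend on the resolution, and at $P$ we may compute it with the Koszul complex of $x_1,\dots,x_c$.

Since $b$ preserves $P$, it lifts to an operator $b+\beta$ on $F$ commuting with $\phi$, where $\beta$ is a matrix of degree zero. Thus $b(\phi)=[\phi,\beta]$. Together with $[\phi,d\phi]=0$, this says that $u=d\phi\pm\beta$, for the appropriate sign, is a cocycle of degree zero in the differential graded algebra $\End(F)\otimes(\Omega^\bullet,\iota_b)$. Its power $u^c$ lies in $\End(F)\otimes K_b^{\leq c}$. Taking the supertrace, we see that $[P]$ is $b$-admissible and that
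$$
e_b([P])=\pm\frac1{c!}\str\bigl(\beta(0)^c\bigr),
$$
with a sign independent of $b$.

The matrix $\beta(0)$ is the natural action of $b$ on $\Tor^R(R/P,\C)$. This finite-dimensional space is the inverse limit of the spaces $\Tor^R(R/(P+\m^N),\C)$, as one sees from the Koszul resolution of $\C$. So it embeds in one of them. The latter is filtered by subquotients of finitely many spaces $\m^i/\m^{i+1}\otimes\wedge^j(\m/\m^2)$, on which vector fields act through their linear parts. Hence the eigenvalues of $b+\varepsilon\xi$ on each $\Tor_j^R(R/P,\C)$ lie in a finite set independent of $\varepsilon$. The action depends linearly on $\varepsilon$, so its characteristic polynomial is constant.
\end{proof}

\section{The modular cocycle}

We keep the notation of Section 3.

\begin{prop}\label{prop-cocycle}
Suppose that $\sigma$ is of Kupka type and that $y$ is not unimodular. Then there is a continuous $L$-invariant $2$-cocycle $\kappa$ on $\g$ such that, for all $a\in\z$:
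\begin{itemize}
\item[(a)] $\kappa(a,H_f)=0$ for every formal function $f$;
\item[(b)] $\kappa(a,v)=\tr a$;
\item[(c)] $\kappa(a,\xi)=0$ for every $\xi\in\uf$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: adding a variable.} We use the local form of the Poisson structure on the punctured canonical bundle, see \cite{P}. Fix a volume form near $y$ and put $R=\widehat{\O}_{X,y}[[s]]$. Extend the bracket to $R$ by $\{s,f\}=v(f)$. This gives the Poisson structure $\widehat\sigma=\sigma+\partial_s\wedge v$. For $\xi\in\g$ put
$$\widehat\xi=\xi-(\dv\xi)\,\partial_s .$$
The map $\xi\mapsto\widehat\xi$ is a Lie algebra homomorphism. Taking divergences in $[\xi,H_f]=H_{\xi f}$ gives
\begin{equation}\label{eq-central}
[\xi,v](f)=H_f(\dv\xi),
\end{equation}
from which it follows that $\widehat\xi$ preserves $\widehat\sigma$. The Hamiltonian vector fields of $f\in \widehat{\O}_{X,y}$ and of $s$ with respect to $\widehat\sigma$ are $\widehat{H_f}$ and $\widehat v=v$. For $\xi\in\h$, the vector field
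$$\xi^\flat=\widehat\xi+(\tr\xi)\,\partial_s$$
preserves $\widehat\sigma$ and vanishes at the origin. Its eigenvalues are those of $\xi$, together with $0$.

By (\ref{eq-tangent}) we have $\widehat\sigma^{m+1}=0$, while $\widehat\sigma^m=\sigma^m+m\,\partial_s\wedge v\wedge\sigma^{m-1}$. So, outside a subset of codimension at least two, the Hamiltonian vector fields span a subbundle $\F$ of rank $2m$ and corank $c=q+1$. It carries the symplectic form $\omega$ defined by $\omega(\{g,\cdot\},\eta)=\eta(g)$.

Let $S\subset\Spec R$ be the zero set of $JR$. It has codimension at least $c$. Let $P_1,\dots,P_l$ be its primes of height $c$. They lie over generic points of components of $W$, and completion preserves reducedness. Hence $\widehat\sigma^m\not\equiv0\bmod P_i$, and the coefficients of $\sigma^m$ generate $P_iR_{P_i}$.

By (\ref{eq-central}), the ideal $JR$ is preserved by all the $\widehat\xi$, and it is clearly preserved by $\partial_s$. In characteristic zero, the same then holds for its minimal primes. Since $\dim R/P_i=2m$, the bundle $\F$ is the tangent bundle of $\Spec R/P_i$ at its generic point. So $\omega$ restricts to a symplectic form $\omega_i$ over the fraction field $k_i$ of $R/P_i$. This form is preserved by $\partial_s$ and by all the $\widehat\xi$.

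An element of $k_i$ killed by all Hamiltonian vector fields has zero differential. Since $R/P_i$ is finite over a power series ring, such an element belongs to $\C$. In particular, the value of $\omega_i$ on two commuting vector fields that preserve it is a constant.

\emph{Step 2: a Baum--Bott class.} Let $M^j\subset\Omega^j$ be the module of forms whose contraction with every Hamiltonian vector field of $\widehat\sigma$ is zero. Consider the complex
$$M=(M^c\to\dots\to M^1\to R),$$
with differential $\iota_{\partial_s}$ and with $R$ in degree zero. Locally outside $S$ there is a $1$-form $\gamma$ on $X$ such that $v(f)=\gamma(H_f)$ for all $f$. Then $ds+\gamma\in M^1$, and multiplication by it is a contracting homotopy. Thus $M$ is exact outside $S$, and $H^0_S(M)=H^0(M)$. Let
$$\rho\in H^c_S(M^c)$$
be the image of the class of $1$ under projection to the leftmost term.

At $P_i$, the complex $M$ is the Koszul complex of the section $\partial_s$ of the normal bundle of $\F$. Since $\widehat\sigma^m\wedge\partial_s=\sigma^m\wedge\partial_s$, the components of this section are regular parameters of $R_{P_i}$. So the localization of $\rho$ is killed by $P_i$, and its image in $\Omega^c$ is $w_i[P_i]$. Here $\pm w_i^{-1}\in k_i$ is the determinant of the linearization of the section along its zero locus. The section is invariant under Hamiltonian vector fields, because $\partial_s$ preserves $\F$. Hence so is $w_i$, and $w_i\in\C$. Therefore the image of $\rho$ in $H^c_S(\Omega^c)$ is $\sum w_i[P_i]$.

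Where $\F$ is a subbundle, $M^c$ is the determinant of its conormal bundle. There the wedge product with $\omega$ is a well defined map $M^c\to\Omega^{c+2}$. This map extends across codimension two. Let $\Psi\in H^c_S(\Omega^{c+2})$ be the image of $\rho$. If two vector fields $\eta,\eta'$ preserve $P_i$, then
\begin{equation}\label{eq-psi}
\iota_{\eta'}\iota_\eta\Psi=w_i\,\omega_i(\eta,\eta')\,[P_i]\quad\text{at } P_i .
\end{equation}

\emph{Step 3: the weights.} Since $y$ is not unimodular, there is a function $f$ with $H_f(y)=0$ and $\tr H_f=v(f)(y)=1$. Average $f$ over a maximal compact subgroup of $L$. We obtain an $L$-invariant Hamiltonian vector field $b\in\h$ with $\tr b=1$. Define
$$m_i=w_i\,e_{b^\flat}([P_i]).$$
Since $b^\flat=\widehat b+\partial_s$, the complex $M$ is a subcomplex of $K_{b^\flat}^{\leq c}$. By the definition of $\rho$, its image in $H^c_S(\Omega^c)$ has residue $1$. That is,
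\begin{equation}\label{eq-sum}
\textstyle\sum_i m_i=1 .
\end{equation}

Let $a\in\z$ and let $\eta\in\h$ be $L$-invariant. Then $\widehat a$ and $\eta^\flat$ commute, so the $\omega_i(\widehat a,\eta^\flat)$ are constants. By (\ref{eq-psi}), the class $\iota_{\eta^\flat}\iota_{\widehat a}\Psi$ is equal to $\sum w_i\,\omega_i(\widehat a,\eta^\flat)[P_i]$. Lemma \ref{lema-exact} gives
$$
\textstyle\sum_i w_i\,e_{\eta^\flat}([P_i])\,\omega_i(\widehat a,\eta^\flat)=0 .
$$
Now let $\xi\in\uf$ be $L$-invariant, and apply this to $\eta=b$ and to $\eta=b+\xi$. By Lemma \ref{lema-mult} the residues are the same in both cases. We subtract, using $\xi^\flat=\widehat\xi$, and obtain
\begin{equation}\label{eq-unip}
\textstyle\sum_i m_i\,\omega_i(\widehat a,\widehat\xi\,)=0 .
\end{equation}

\emph{Step 4: the cocycle.} Write $\omega_i$ as $g_i^{-1}$ times the restriction of an element of $\Omega^2$, with $0\neq g_i\in R/P_i$. Choose $N$ such that $g_i\notin\m^N(R/P_i)$. Then $g_i^{-1}\m^N(R/P_i)$ contains no unit of $R/P_i$. So evaluation at the origin extends from $R/P_i$ to a linear form $\lambda_i$ on $g_i^{-1}(R/P_i)$ that vanishes on $g_i^{-1}\m^N(R/P_i)$. Put
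$$
\kappa_0(\xi,\eta)=\textstyle\sum_i m_i\,\lambda_i\bigl(\omega_i(\widehat\xi,\widehat\eta\,)\bigr),\qquad \xi,\eta\in\g .
$$
This cochain is continuous. It is a cocycle, because the cyclic sum of $\omega_i([\eta_1,\eta_2],\eta_3)$ vanishes identically for vector fields that preserve the closed form $\omega_i$. For $a\in\h$, equation (\ref{eq-sum}) gives
$$
\kappa_0(a,H_f)=-a(f)(y)=0,\qquad \kappa_0(a,v)=-\widehat a(s)(0)=\tr a .
$$

Let $\kappa$ be the average of $\kappa_0$ over a maximal compact subgroup of $L$. For $a\in\z$ we have $\kappa(a,\xi)=\kappa_0(a,\xi^{\mathrm{av}})$, where $\xi^{\mathrm{av}}$ is the average of $\xi$. The average of a Hamiltonian vector field is Hamiltonian, and so is $v^{\mathrm{av}}-v$. This proves (a) and (b). Item (c) follows from (\ref{eq-unip}), since the $\lambda_i$ fix constants.
\end{proof}

\section{Degeneracy loci}

We can now prove the main result.

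\begin{teo}\label{teo-main}
Let $\sigma$ be a Poisson structure of Kupka type on a Fano manifold $X$, and let $k\geq 0$. If $V\subset X$ is an irreducible invariant subvariety not contained in $D_{2k}$, then $\dim (V\cap D_{2k})\geq 2k+1$.
\end{teo}

\begin{proof}
Put $B=D_{2k}$, and suppose that $V\cap B$ is empty or has dimension at most $2k$. Choose a minimal stratum $Y^\circ=Y\setminus B$ with $Y\subset V$. Let $d=\dim Y$, and let $2r\geq 2k+2$ be the rank of $\sigma$ on $Y^\circ$. Since $\dim(Y\cap B)\leq 2r-2$, the intersection $Z$ of $Y$ with $2r-1$ general very ample divisors is a projective manifold contained in $Y^\circ$, and
$$\dim Z=d-2r+1\geq 1 .$$

Suppose first that the points of $Y^\circ$ are unimodular. We follow \cite{P,GP}. The formula $\nabla_{\sigma^{\#}\alpha}\mu=\alpha(v)\mu$ defines a holomorphic partial connection on $K_X|_{Y^\circ}$ along the symplectic foliation. So the Atiyah class of this line bundle comes from the conormal bundle of the foliation, which has rank $d-2r$. Hence $c_1(X)^{d-2r+1}$ vanishes in $H^{d-2r+1}(Y^\circ,\Omega_{Y^\circ}^{d-2r+1})$. This is impossible, because its integral over $Z$ is positive.

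Thus no point of $Y^\circ$ is unimodular. Fix $y\in Y^\circ$ and let $\kappa$ be given by Proposition \ref{prop-cocycle}. For $a\in\lf$ put $\theta_a=\kappa(a,\cdot)$. Since $\kappa$ is an invariant cocycle, Cartan's formula shows that $\theta_a$ is a character of $\g$. The map $a\mapsto\theta_a$ is equivariant and characters are invariant, so $\theta_a=0$ for $a\in[\lf,\lf]$.

Let $\z_0$ be the radical of $\kappa|_{\z\times\z}$. Choose a complement $\z_1$ in $\z$, with a symplectic basis $a_j,a'_j$, so that $\kappa(a_j,a_j')=1$. Then
$$\kappa'=\kappa-\textstyle\sum_j\theta_{a_j}\wedge\theta_{a'_j}$$
is an invariant cocycle. It satisfies $\iota_a\kappa'=\theta_a$ for $a\in\z_0$, and $\iota_a\kappa'=0$ for $a\in\z_1\oplus[\lf,\lf]$.

Let $\Theta=\{\theta_a:a\in\z_0\}$. Its elements vanish on $\z$ and on $[\lf,\lf]$. By Proposition \ref{prop-cocycle} they also vanish on $\uf$ and on Hamiltonian vector fields. They are therefore linear forms on $\g/\h=T_yY$ that kill the tangent space of the symplectic leaf. Hence
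$$t:=\dim\Theta\leq d-2r<\dim Z .$$
By Proposition \ref{prop-frames}, a basis $\theta_1,\dots,\theta_t$ of $\Theta$ defines pointwise independent closed holomorphic $1$-forms on $Y'$. Write
$$\iota_a\kappa'=\textstyle\sum_j\chi_j(a)\,\theta_j,\qquad a\in\lf,$$
where the $\chi_j$ are characters of $\lf$.

Take $N$ large. The map $\mathscr P_N/L\to Y'$ is a bundle with contractible fibers, so both spaces have the same cohomology. Choose a smooth connection $A$ on the principal $L$-bundle $\mathscr P_N\to\mathscr P_N/L$. A character $\chi$ of $\lf$ defines a class
$$\alpha(\chi)=[d\chi(A)]\in H^2(Y',\C).$$
The class $\alpha(\tr)$ is a nonzero multiple of the pull-back of $c_1(X)$. If $\chi$ is the restriction of a character of $\g$, then $\chi(A)$ differs from a closed form by a basic form, so $\alpha(\chi)=0$. This applies to every character of $\lf$ vanishing on $\z_0$, since such a character is the restriction of $\theta_a$ for some $a\in\z_1$.

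The form $\kappa'-\sum\chi_j(A)\wedge\theta_j$ on $\mathscr P_N$ is $L$-invariant and has zero contraction with $\lf$. So it descends to $\mathscr P_N/L$. Taking its differential, we obtain
\begin{equation}\label{eq-relation}
\textstyle\sum_j\alpha(\chi_j)\wedge[\theta_j]=0\quad\text{in } H^3(Y',\C).
\end{equation}

Let $Z'\subset Y'$ be the preimage of $Z$. The pull-back of $c_1(X)$ to $Z'$ is ample, so $\alpha(\tr)\neq0$. Thus $\tr$ does not vanish on $\z_0$. Since $\theta_a(v)=\tr a$, we can choose the basis of $\Theta$ so that $\theta_1(v)=1$ and $\theta_j(v)=0$ for $j>1$. Then $\chi_1=\tr$ on $\z_0$, and therefore $\alpha(\chi_1)=\alpha(\tr)$. Multiplying (\ref{eq-relation}) by $\theta_2\wedge\dots\wedge\theta_t$, we get
$$
c_1(X)\wedge[\theta_1\wedge\dots\wedge\theta_t]=0\quad\text{in } H^{t+2}(Z',\C).
$$
Since $t<\dim Z'$, the hard Lefschetz theorem shows that the holomorphic form $\theta_1\wedge\dots\wedge\theta_t$ has zero class on $Z'$. So it vanishes on $Z'$. On the other hand, the $\theta_j$ are pointwise independent on $Y'$, and the tangent space of a general complete intersection at a general point is a general subspace. Hence they remain independent on $Z'$ at some point. This is a contradiction.
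\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
If $k\geq m$, then $D_{2k}=X$ has dimension $n\geq 2k+1$. If $k<m$, apply Lemma \ref{lema-reduced} and Theorem \ref{teo-main} with $V=X$.
\end{proof}

Corollary \ref{corC} is the case $n=2m+1$ of the next result, where the condition on the rank is automatic.

\begin{cor}
Let $X$ be a Fano manifold, and let $T$ be an irreducible subvariety of the variety of Poisson structures on $X$, whose members have rank at most $2m$. If one member of $T$ has generic rank $2m$ and satisfies the hypothesis of Theorem \ref{teoA}, then Bondal's conjecture holds for every member of $T$.
\end{cor}

\begin{proof}
For $\tau\in T$, let $\Sigma_\tau$ be the set of points of the zero scheme of $\tau^m$ at which its Zariski tangent space has dimension at least $2m$. The sets $\Sigma_\tau$ are the fibers of a closed subset of $X\times T$. The inequality $\dim\Sigma_\tau\leq 2m-2$ holds if and only if $\tau$ has generic rank $2m$ and satisfies the hypothesis of Theorem \ref{teoA}. By upper semicontinuity of fiber dimension, this happens on a dense open subset of $T$, and the conjecture holds there. The same semicontinuity, applied to the loci $D_{2k}(\tau)$, extends it to all of $T$.
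\end{proof}

\begin{remark}\label{rem-final}
The Kupka hypothesis is used only in Proposition \ref{prop-cocycle}. The bound on the codimension of $W$ makes the residue $e_b$ well defined. Reducedness makes $\rho$ and the contractions of $\Psi$ combinations of fundamental classes, to which Lemma \ref{lema-mult} applies. Our argument does not cover Poisson structures that are not limits of structures of Kupka type, and Bondal's conjecture remains open in general.
\end{remark}

\end{document}
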